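\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\veps}{\varepsilon}
\newcommand{\ww}{{\bf w}}
\newcommand{\yy}{{\bf y}}
\newcommand{\xx}{{\bf x}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The optimal sample size for implicit matrix trace estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many matrix-vector products are needed to estimate the trace of a positive semi-definite matrix with relative error $\veps$ and failure probability $\delta$. The minimum over all algorithms, adaptive or not, is
$(1.2763\ldots+o(1))\sqrt{\ln(1/\delta)}/\veps$ as $\delta\to0$ and $\veps^2\ln(1/\delta)\to0$.
At $95\%$ confidence it lies asymptotically between $1.7687/\veps$ and $1.7689/\veps$. The best worst-case relative root mean square error from $N$ products is $(0.9025\ldots)/N$ to leading order. We also give the optimal sample size as an explicit function of the effective rank. Previously only orders of magnitude were known.

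These values are attained by a new estimator, in which each Gaussian probe first measures the current Nystr\"om residual and then reduces it. The probes can all be drawn in advance, so adaptive queries give no gain in the leading term. The analysis rests on an exact identity for Nystr\"om residuals, which shows that projections are the least favourable matrices.
\end{abstract}

\section{Introduction}
\label{sec:int}

In many computations a symmetric positive semi-definite (SPSD) matrix $A$ of size $n\times n$ can be applied to vectors, while its entries are out of reach. The task is to produce, from as few products as possible, a number $\widehat{\tr}$ with
\begin{equation}
\Pr\big(|\widehat{\tr}-\tr(A)|\le\veps\tr(A)\big)\ge1-\delta .
\label{goal}
\end{equation}
The classical estimators~\cite{gir,hut} average $N$ random quadratic forms $\ww^\top A\ww$. Avron and Toledo~\cite{avto} analyzed them in terms of~\eqref{goal}. Roosta-Khorasani and Ascher~\cite{roas} showed that $N\ge6\veps^{-2}\ln(2/\delta)$ suffices for random signs. For Gaussian vectors they also gave a sufficient bound proportional to $\|A\|/\tr(A)$ and a necessary bound that depends on the rank.

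Averaging is not the best use of the products. Hutch++~\cite{mmmw} first removes a low-rank approximation and needs only $O(\sqrt{\ln(1/\delta)}/\veps+\ln(1/\delta))$ of them. Nystr\"om++~\cite{pck}, XTrace and XNysTrace~\cite{etw} refine this idea; see the survey~\cite{enk}. Lower bounds in various query models appear in~\cite{mmmw,jpwz,wzz,meyer}. They identify the order $1/\veps$, but all of these estimators attain that order. Thus they do not tell us what the required sample size is, whether any known method achieves it, or whether adaptive queries reduce it. The question of an optimal estimator is raised explicitly in~\cite{etw}.

The present paper answers these questions. An \emph{algorithm} may be randomized, may choose each query vector from the earlier responses, and may do arbitrary exact computations. Let
\[
\rho(A)=\tr(A)^2/\|A\|_F^2\ \ge\ \tr(A)/\|A\|\ \ge\ 1
\]
be the effective rank of $A\ne0$. Denote by $N^*(\veps,\delta,\rho)$ the least $N$ such that, for every $n$, some algorithm using at most $N$ products satisfies~\eqref{goal} for all SPSD matrices with $\rho(A)\ge\rho$. The choice $\rho=1$ imposes no restriction on $A$.

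Let $Z$ be standard normal and define $z=z(\delta)$ by $\Pr(|Z|>z)=\delta$. For $\delta\le1/2$ we have $c\ln(1/\delta)\le z^2\le2\ln(1/\delta)$ with an absolute $c>0$, and $z^2\sim2\ln(1/\delta)$ as $\delta\to0$. Set
\begin{equation}
g(r)=r\Big(1-\exp\Big\{-\frac{2z^2}{\veps^2r^2}\Big\}\Big),\qquad
N_0(\veps,\delta,\rho)=\max_{r\ge\rho}g(r).
\label{N0}
\end{equation}
Let $y_*=1.25643\ldots$ be the positive root of $e^y=1+2y$, and put
\[
\kappa=\max_{y>0}\sqrt{2/y}\,(1-e^{-y})=\sqrt{2/y_*}\,(1-e^{-y_*})=0.90251\ldots .
\]
The function $g$ increases up to $r_*=\sqrt{2/y_*}\,z/\veps$ and then decreases. Hence $N_0=\kappa z/\veps$ if $\rho\le r_*$, and $N_0=g(\rho)$ otherwise.

\begin{theorem}
\label{main}
Let $\veps\to0$, and let $\delta\in(0,1/2]$ and $\rho\ge1$ vary subject to
\begin{equation}
\veps^2\big(\ln(1/\delta)+\rho\ln(1/\veps)\big)\to0 .
\label{regime}
\end{equation}
Then $N^*\le(1+o(1))N_0$. Moreover:
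\begin{enumerate}
\item[(a)] If $\delta\to0$ or $\veps\rho\to\infty$, then $N^*=(1+o(1))N_0$.
\item[(b)] If $\rho=1$ and $\delta\le0.05$, then $N^*\ge(0.992-o(1))N_0$. If $\rho=1$ and $\delta$ is fixed with $2\sqrt{2/y_*}\,z$ an integer, then $N^*=(1+o(1))N_0$.
\end{enumerate}
\end{theorem}

A single algorithm, which is not told $\rho$, attains the upper bound for all $\rho$ at once. For the mean square error we prove a simpler statement that holds for every $N\ge2$: an explicit unbiased estimator has standard deviation at most $\kappa\tr(A)/(N-1)$. Asymptotically, no algorithm improves on this by a relative amount of more than $10^{-11}$. The variance analysis of Hutch++ in~\cite{mmmw} gives about $4$ in place of $\kappa$, and we show that XNysTrace itself cannot do better than $\sqrt2$.

Several ingredients have precedents. Using each probe for both approximation and estimation is the idea behind XNysTrace. Incremental deflation is discussed in~\cite{chha}, and adaptive stopping in~\cite{pck}. Weights depending on the effective rank are used for Frobenius norm estimation in~\cite{chmp}. Following a Nystr\"om residual through rank-one updates is familiar from randomly pivoted Cholesky~\cite{cetw}, and our stopping rule is in the spirit of~\cite{chro}. The lower bounds adapt the hidden Wishart argument of~\cite{bhsw,meyer} to projections.

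Section~\ref{est} introduces the estimator and bounds its variance. Section~\ref{suff} gives the sufficient bound on $N$, and Section~\ref{nec} gives the necessary bounds and completes the proof of Theorem~\ref{main}. Examples and open questions follow in Sections~\ref{exam} and~\ref{concl}. Matrices are real, projections are orthogonal, and $c,C$ denote positive absolute constants.

\section{A sequentially deflated estimator}
\label{est}

Let $\ww_1,\ww_2,\ldots$ be independent standard Gaussian vectors. Starting from $R_0=A$, define
\[
\yy_t=R_{t-1}\ww_t,\qquad d_t=\ww_t^\top\yy_t,\qquad
R_t=R_{t-1}-\frac{\yy_t\yy_t^\top}{d_t},\qquad e_t=\frac{\|\yy_t\|^2}{d_t}.
\]
If $d_t=0$, which almost surely happens only when $R_{t-1}=0$, take $R_t=R_{t-1}$ and $e_t=0$. The matrix $A-R_t$ is the Nystr\"om approximation built from $\ww_1,\ldots,\ww_t$. Each $\yy_t$ is obtained from the single product $A\ww_t$ and the earlier $\yy_s$.

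Write $\tau_t=\tr(R_t)$ and $F_t=\|R_t\|_F$, and let $\E_{t-1}$ denote expectation given $\ww_1,\ldots,\ww_{t-1}$. Step $t$ supplies the computable estimate
\begin{equation}
X_t=e_1+\cdots+e_{t-1}+d_t=\tr(A)+(d_t-\tau_{t-1}).
\label{Xt}
\end{equation}
The errors $d_t-\tau_{t-1}$ are martingale differences with conditional variances $2F_{t-1}^2$. Our estimators are weighted averages of the $X_t$.

\subsection{An identity for the residuals}

\begin{lemma}
\label{ident}
Each $R_t$ is SPSD, and for $t\ge1$,
\begin{equation}
\tau_t=\tau_{t-1}-e_t,\qquad F_t^2\le F_{t-1}^2-e_t^2,\qquad
\E_{t-1}F_t^2=\E_{t-1}(e_t\tau_t).
\label{three}
\end{equation}
\end{lemma}

\begin{proof}
Write $R,\tau,F$ for the quantities at step $t-1$, drop the index from $\ww,d,e$, and assume $R\ne0$. The Cauchy--Schwarz inequality shows that $R_t$ is SPSD, and the first relation is immediate. With $q=\ww^\top R^3\ww/d$ we have
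\begin{equation}
F_t^2=F^2-2q+e^2 .
\label{Fupdate}
\end{equation}
Since $q\ge e^2$, again by Cauchy--Schwarz, the second relation follows.

For the third, regard $e=\ww^\top R^2\ww/\ww^\top R\ww$ as a function of $\ww$. Gaussian integration by parts gives
\[
\E_{t-1}[(d-\tau)e]=\E_{t-1}[(R\ww)^\top\nabla e]=2\E_{t-1}(q-e^2).
\]
To justify this, add $\zeta>0$ to the denominators of $e$ and $q$ and let $\zeta\to0$, using $e\le\|R\|$ and $q\le\|R\|^2$. The left side equals $F^2-\tau\E_{t-1}e$. Substituting in~\eqref{Fupdate} yields $\E_{t-1}F_t^2=\E_{t-1}[e(\tau-e)]$.
\end{proof}

\subsection{A variance bound for every sample size}

\begin{theorem}
\label{var}
Let $N=m+1\ge2$ and $\rho\ge1$. Define $H(r)=\sum_{t=1}^m(r-t)^{-1}$, and let $r$ minimize $r^2H(r)$ subject to $r>m$ and $r\ge\rho$. Then
\begin{equation}
\widehat{\tr}=\frac1{H(r)}\sum_{t=1}^m\frac{X_{t+1}}{r-t}
\label{estimator}
\end{equation}
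is unbiased, and for every SPSD matrix with $\rho(A)\ge\rho$,
\begin{equation}
\Var(\widehat{\tr})\le\frac{2\tr(A)^2}{r^2H(r)}\le\frac{\kappa^2\tr(A)^2}{(N-1)^2}.
\label{varbd}
\end{equation}
\end{theorem}

\begin{proof}
Assume $\tr(A)=1$. Put $c_t=1/((r-t)H(r))$ and $f_t=\E F_t^2$. By~\eqref{Xt}, the estimator is unbiased and has variance $2\sum_{t=1}^mc_t^2f_t$.

Let $\sigma_t=(\E\tau_t^2)^{1/2}$ and $D_t=\sigma_{t-1}-\sigma_t\ge0$. We first show that $\sigma_t$ is convex in $t$. For $t\ge1$, Lemma~\ref{ident} and Cauchy--Schwarz give
\begin{equation}
f_t=\E(\tau_{t-1}\tau_t)-\sigma_t^2\le\sigma_tD_t .
\label{fup}
\end{equation}
For $t\ge0$ the lemma also gives $\E(\tau_te_{t+1})=f_{t+1}+\E e_{t+1}^2\le f_t$. Therefore
$\sigma_t^2-f_t\le\E(\tau_t\tau_{t+1})\le\sigma_t\sigma_{t+1}$, that is, $\sigma_tD_{t+1}\le f_t$. Together with~\eqref{fup} this proves
\[
1/\rho\ge f_0\ge D_1\ge D_2\ge\cdots .
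\]
(If $\sigma_t=0$, then $D_{t+1}=0$.) Hence $u=(1-\sigma_m)/m$ satisfies $u\le1/\rho$, and $\sigma_t\le1-tu$ for $0\le t\le m$.

Next we compare $\sigma_t$ with this chord. For $1\le j\le m$,
\[
\sum_{t=j}^m\sigma_tD_t
=\frac{\sigma_{j-1}^2-\sigma_m^2}{2}-\frac12\sum_{t=j}^mD_t^2
\le\frac{\sigma_{j-1}^2-\sigma_m^2}{2}-\frac{(\sigma_{j-1}-\sigma_m)^2}{2(m-j+1)} .
\]
The right side is nondecreasing in $\sigma_{j-1}$, and equality holds for a linear sequence. So this tail sum is at most $\sum_{t=j}^mu(1-tu)$. Since $c_t^2$ increases with $t$, summation by parts and~\eqref{fup} give
\[
\sum_{t=1}^mc_t^2f_t\le Q(u):=\sum_{t=1}^mc_t^2\,u(1-tu).
\]
The function $Q$ is concave, and direct calculation shows
\[
Q(1/r)=\frac1{r^2H(r)},\qquad Q'(1/r)=\frac{(r^2H)'(r)}{r^2H(r)^2}.
\]
By the choice of $r$, either this derivative vanishes, or it is positive and $r=\rho$. In both cases $Q(u)\le Q(1/r)$ for $u\le1/\rho$, which is the first inequality in~\eqref{varbd}.

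Finally, $H(r)\ge y:=\ln(r/(r-m))$. Thus $r^2H(r)\ge m^2y/(1-e^{-y})^2\ge2m^2/\kappa^2$.
\end{proof}

When $r$ is an integer, a projection of rank $r$ attains the first bound in~\eqref{varbd}. For $\rho=1$ and large $N$ the minimizer is $r\approx1.398N$. The estimator needs one block product $A[\ww_1,\ldots,\ww_N]$ and $O(nN^2)$ further operations.

\section{A sufficient bound}
\label{suff}

The weights in~\eqref{estimator} are inversely proportional to the variances of the $X_t$ for a projection. We now estimate these variances from the data. This removes the need to know $\rho$, and it also produces Gaussian tails.

\subsection{A self-tuning version}

Fix $\gamma\in(0,1]$ and a small $\eta>0$. Group the steps into consecutive blocks of length
$k=\lceil\eta^{-6}\ln(1/(\veps\delta))\rceil$.
Let $\bar X_j$ and $G_j$ be the averages of $X_t$ and of $\|\yy_t\|^2$ over block $j$.

\begin{enumerate}
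\item Run block 1. Let $\hat\tau$ be the average of $\ww_t^\top A\ww_t$ over this block, and set
$v=(\veps\hat\tau)^2/((1+\gamma/2)z^2)$.
\item For $j=2,3,\ldots$, set $a_j=kv/(2G_{j-1})$, with $a_j=\infty$ if $G_{j-1}=0$.
\begin{itemize}
\item If $a_j>\eta$, run $\lceil\eta^{-3}\rceil$ more blocks and return the plain average of $X_t$ over those blocks. We call this a \emph{short finish}.
\item Otherwise run block $j$ and give it the weight $b_j=\min\{a_j,\,1-\sum_{i=2}^{j-1}b_i\}$. If the weights now sum to one, return $\sum_{i=2}^jb_i\bar X_i$. We call this a \emph{regular finish}.
\end{itemize}
\end{enumerate}

\begin{theorem}
\label{upper}
For each $\gamma\in(0,1]$ there are $\eta>0$ and $C_\gamma$ with the following property. For all $\veps,\delta\in(0,1/2]$ and all SPSD $A\ne0$, with probability at least $1-\delta$ the algorithm returns an estimate within $\veps\tr(A)$ of $\tr(A)$ after at most
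\[
(1+\gamma)N_0(\veps,\delta,\rho(A))+C_\gamma\ln(1/(\veps\delta))
\]
products.
\end{theorem}

\subsection{Proof of the bound}

Throughout, $\eta$ is sufficiently small in terms of $\gamma$ alone. We use the standard bound
\begin{equation}
\E\exp\{\lambda(\ww^\top B\ww-\tr(B))\}\le
\exp\Big\{\frac{\lambda^2\|B\|_F^2}{1-2|\lambda|\,\|B\|}\Big\},
\qquad 2|\lambda|\,\|B\|<1,
\label{mgf}
\end{equation}
for symmetric $B$ and standard Gaussian $\ww$. It follows by diagonalizing $B$. The sequence $R_t$ is defined for all $t$, whether or not the algorithm has stopped. Set $M=5/\eta$ and
\[
\phi_j=F_{jk}^2,\qquad s_j=\tau_{jk}+MF_{jk},\qquad E_j=\tau_{(j-1)k}-\tau_{jk}.
\]
Both $\phi_j$ and $s_j$ are nonincreasing. Let $J_0=\lceil(1+\gamma)N_0/k\rceil+4$, where $N_0=N_0(\veps,\delta,\rho(A))$. Since $N_0\le z/\veps$ and $z\le k$, we have $J_0\le6/\veps$.

\paragraph{Step 1: a good event.}
Let $\mathcal G$ be the event that, for all $1\le j\le J_0$,
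\begin{subequations}
\begin{gather}
|\hat\tau-\tr(A)|\le\eta\tr(A),\label{G1}\\
(1-\eta)\phi_j\le G_j\le(1+\eta)\phi_{j-1},\label{G2}\\
s_{j-1}E_j\ge(1-\eta)k\phi_j.\label{G3}
\end{gather}
\end{subequations}
By~\eqref{mgf}, \eqref{G1} fails with probability at most $2e^{-c\eta^2k}$.

Given the past, $\xi_t=\|\yy_t\|^2/F_{t-1}^2$ is a Gaussian quadratic form in an SPSD matrix of trace one. (Set $\xi_t=1$ if $F_{t-1}=0$.) By~\eqref{mgf}, its average over a block lies in $[1-\eta,1+\eta]$, except with probability $2e^{-c\eta^2k}$. This implies~\eqref{G2}.

Let $Y_t=\xi_t\,\mathbf 1\{d_t\le\tau_{t-1}+MF_{t-1}\}$. For $t$ in block $j$ we have $s_{j-1}e_t\ge Y_t\phi_j$. Also $\E_{t-1}Y_t^2\le\E_{t-1}\xi_t^2\le3$, and the inequalities of Chebyshev and Cauchy--Schwarz give $\E_{t-1}Y_t\ge1-\sqrt6/M\ge1-\eta/2$. Thus, for $\lambda>0$,
\[
\E_{t-1}e^{-\lambda Y_t}\le\exp\{-\lambda(1-\eta/2)+3\lambda^2/2\}.
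\]
Taking $\lambda=\eta/6$ shows that~\eqref{G3} fails with probability at most $e^{-\eta^2k/24}$. A union bound and the choice of $k$ yield
\[
\Pr(\mathcal G^c)\le(3J_0+2)e^{-c\eta^2k}\le\eta\delta .
\]

\paragraph{Step 2: the number of products.}
We show that on $\mathcal G$ the algorithm either finishes regularly by block $J_0$ or has begun a short finish by then. This gives the stated count.

Suppose not. Then $\sum_{j=2}^{J_0}a_j<1$. By~\eqref{G2}, with $p=J_0-3$,
\begin{equation}
\sum_{j=2}^{p+1}\frac k{\phi_j}<\frac{2(1+\eta)}v .
\label{notstop}
\end{equation}
In particular these $\phi_j$ are positive. From~\eqref{G3} with $j=1$ we get $\phi_1\le(1+M)\tr(A)^2/((1-\eta)k)$. As $k\ge\eta^{-6}$, it follows that
\[
s_1\le T_1:=(1+\eta)\tr(A).
\]
Put $h=(1-\eta)^2k$, and for $2\le j\le p+1$ define
\[
u_j=\phi_j/T_{j-1},\qquad T_j=T_{j-1}-hu_j .
\]
By~\eqref{G3}, $s_j\le s_{j-1}-h\phi_j/s_{j-1}$. The map $s\mapsto s-h\phi_j/s$ is increasing, so induction gives $T_j\ge s_j>0$. Next, \eqref{three} and~\eqref{G3} give
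\[
\phi_j\le\phi_{j-1}-E_j^2/k\le\phi_{j-1}-hu_j^2 .
\]
For $j\ge3$ this reads $u_jT_{j-1}+hu_j^2\le u_{j-1}T_{j-1}+hu_{j-1}^2$. Hence $u_j$ is nonincreasing.

Let $\bar u$ be the mean of $u_2,\ldots,u_{p+1}$, and let $r=T_1/\bar u$. Since $\bar u\le u_2\le\|A\|_F^2/T_1$, we have $r\ge\rho(A)$. Since $T_{p+1}>0$, we have $r>ph$. Monotonicity of $u_j$ also gives $T_{j-1}\le\bar u\,(r-(j-2)h)$. Both $1/u_j$ and $1/T_{j-1}$ are nondecreasing, so Chebyshev's sum inequality and Jensen's inequality give
\[
\sum_{j=2}^{p+1}\frac h{\phi_j}
=\sum_{j=2}^{p+1}\frac h{u_jT_{j-1}}
\ge\frac1{\bar u^2}\sum_{i=0}^{p-1}\frac h{r-ih}
\ge\frac{r^2}{T_1^2}\ln\frac r{r-(p-1)h}.
\]
Combine this with~\eqref{notstop} and~\eqref{G1}. With $\beta=(1+\gamma/2)(1+\eta)^3$ we obtain
\[
(p-1)h<r\Big(1-\exp\Big\{-\frac{2\beta z^2}{\veps^2r^2}\Big\}\Big)\le\beta g(r)\le\beta N_0 .
\]
For small $\eta$ this implies $(J_0-4)k<(1+\gamma)N_0$, contradicting the definition of $J_0$.

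\paragraph{Step 3: accuracy of a short finish.}
Let $\theta=\veps\tr(A)$. Suppose a short finish begins at block $j$, and that~\eqref{G1} holds, as does~\eqref{G2} for block $j-1$. From $a_j>\eta$ we get $\phi_{j-1}\le k\theta^2/(\eta z^2)$, and this bounds all later $F_t^2$.

Apply~\eqref{mgf} successively to the $K=k\lceil\eta^{-3}\rceil$ remaining steps, with $\lambda=\pm\eta z^2/(4k\theta)$. Then $|\lambda|F_t\le1/4$. The conditional probability that the average errs by more than $\theta$ is therefore at most
\[
2\exp\{-|\lambda|K\theta+2\lambda^2K\phi_{j-1}\}\le2\exp\{-z^2/(8\eta^2)\}\le\eta\delta .
\]

\paragraph{Step 4: accuracy of a regular finish.}
Condition on block 1 and assume~\eqref{G1}. Set $c_t=b_j/k$ if step $t$ lies in a block $j\le J_0$ that receives a weight and~\eqref{G2} holds for all earlier blocks. Set $c_t=0$ otherwise. Then $c_t$ is determined before step $t$. Define
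\[
S=\sum_tc_t(d_t-\tau_{t-1}),\qquad U=\sum_t2c_t^2F_{t-1}^2,\qquad V=\frac v{1-\eta}.
\]
Let $\mathcal R$ be the event that $\mathcal G$ holds and the finish is regular. On $\mathcal R$ the error equals $S$. We always have $2c_tF_{t-1}^2\le V$, $c_t\le\eta/k$ and $\sum_tc_t\le1$. Hence
\begin{equation}
U\le V,\qquad c_tF_{t-1}\le\sqrt{\eta V/(2k)} .
\label{small}
\end{equation}
By~\eqref{G1}, $\theta\ge x\sqrt V$ with $x=z\sqrt{1+\gamma/3}$. It remains to prove
\begin{equation}
\Pr(\mathcal R,\ |S|>x\sqrt V)\le(1-2\eta)\delta .
\label{remains}
\end{equation}

Apply~\eqref{mgf} with $\lambda=\pm x/\sqrt V$. By~\eqref{small}, $2|\lambda|c_tF_{t-1}\le\eta$, and so
\[
\Pr(|S|>x\sqrt V)\le2\exp\Big\{-x^2+\frac{x^2}{2(1-\eta)}\Big\}\le2e^{-(1+\gamma/4)z^2/2}.
\]
Since $\delta\ge ce^{-z^2/2}/z$, this is at most $\delta/2$ once $z$ exceeds a number $z_\gamma$ depending only on $\gamma$. This proves~\eqref{remains} for such $z$.

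For $z\le z_\gamma$ we use the central limit theorem. We first check that $U$ is close to $V$ on $\mathcal R$. Let $J$ be the last block, and put $\alpha_j=kv/(2\phi_j)$, which is nondecreasing. By~\eqref{G2},
\[
\alpha_{j-2}/(1+\eta)\le a_j\le\alpha_{j-1}/(1-\eta).
\]
For $2\le j\le J-2$ we have $b_j=a_j$, and block $j$ contributes to $U$ at least
\[
\frac{va_j^2}{\alpha_j}\ge\frac v{1+\eta}\,a_j\frac{\alpha_{j-2}}{\alpha_j}
\ge\frac v{1+\eta}\Big(a_j-\frac{\alpha_j-\alpha_{j-2}}{1-\eta}\Big).
\]
These $a_j$ sum to at least $1-2\eta$. The differences telescope to at most $2\alpha_{J-2}\le2(1+\eta)\eta$. Therefore $U\ge(1-7\eta)V$ on $\mathcal R$.

Append to the martingale $\lceil\eta^{-2}\rceil$ conditionally independent centered Gaussian increments with equal variances totalling $V-U$, and call their sum $S'$. The conditional variances of the extended martingale sum to exactly $V$. By~\eqref{small}, its conditional third absolute moments sum to at most $C\eta V^{3/2}$. The martingale central limit theorem~\cite[Chapter~3]{hahe} says that a martingale whose conditional variances sum to one, and whose third absolute moments have a sum tending to zero, converges in law to $Z$. Applying it along arbitrary sequences of parameters shows that $(S+S')/\sqrt V\to Z$ as $\eta\to0$, uniformly in everything else.

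On $\mathcal R$ the conditional variance of $S'$ is at most $7\eta V$. So the left side of~\eqref{remains} is at most $\Pr(|Z|>x)+o(1)$. For $z(1/2)\le z\le z_\gamma$, the difference $\delta-\Pr(|Z|>x)$ is bounded below by a positive number depending only on $\gamma$. Thus~\eqref{remains} holds for small $\eta$.

The failure probabilities in Steps 1, 3 and 4 add up to at most $\delta$. \qed

\medskip
The main loop is governed by the actual residuals: by Step 2, it ends once $\sum_jk/\phi_j$ reaches about $2z^2/(\veps\tr(A))^2$. It therefore ends earlier when the Nystr\"om approximation converges quickly. The quantity $N_0$ describes the slowest behaviour compatible with a given effective rank.

\section{Necessary bounds for all algorithms}
\label{nec}

\subsection{What a product reveals about a projection}

\begin{lemma}
\label{beta}
Let $P$ be a uniformly random $n\times n$ projection of rank $r$, and let $N<\min(r,n-r)$. The output of any algorithm making at most $N$ products with $P$ has the same law as a randomized function of independent variables
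\[
B_t\sim{\rm Beta}\Big(\frac{r-t}2,\frac{n-r-t}2\Big),\qquad0\le t<N.
\]
This function does not depend on $r$.
\end{lemma}

\begin{proof}
We maintain the following statement after $t$ products. The action of $P$ is known on an invariant subspace of dimension $2t$, where it has rank $t$. On the orthogonal complement, $P$ is conditionally a uniformly random projection of rank $r-t$.

Only the component of the next query in this complement matters. We may take it to be a unit vector $\xx$; if it vanishes, we make an arbitrary such query for free. Then $B_t=\xx^\top P\xx$ has the stated law, and
\[
P\xx=B_t\xx+\sqrt{B_t(1-B_t)}\,\xx'.
\]
By invariance under rotations fixing $\xx$, the unit vector $\xx'$ is uniform in the remaining directions and independent of $B_t$. Its law does not involve $r$. The span of $\xx$ and $\xx'$ is invariant, and $P$ is known and has rank one there. Invariance under rotations fixing both vectors gives the statement for $t+1$.
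\end{proof}

The law of $(B_t)$ makes sense for real $r$ and forms an exponential family. Fix a base value $r$, and let $S$ be $\frac12\sum_t\ln(B_t/(1-B_t))$ minus its mean at this value. The likelihood ratio of $r+s$ to $r$ is $\exp\{sS-\Psi(s)\}$, where $\Psi$ is the cumulant generating function of $S$. With $\psi'$ the trigamma function,
\[
\Psi''(s)=\frac14\sum_{t=0}^{N-1}\Big[\psi'\Big(\frac{r+s-t}2\Big)+\psi'\Big(\frac{n-r-s-t}2\Big)\Big].
\]
Suppose that $r\to\infty$, $n/r\to\infty$, and $N/r$ stays below a constant less than one. Since $\psi'(x)\sim1/x$, we have, uniformly for $s=o(r)$,
\begin{equation}
\Psi''(s)=(1+o(1))I,\qquad\Psi(s)=(1+o(1))\frac{Is^2}2,\qquad I=\frac12\ln\frac r{r-N}.
\label{lan}
\end{equation}

\subsection{A necessary sample size}

\begin{theorem}
\label{lower}
Fix $\gamma\in(0,1)$. Let $\veps\to0$, let $\delta\in(0,1/2]$ and the positive integer $\Delta$ vary arbitrarily, and put $r=\Delta/(2\veps)$. Suppose $n/r\to\infty$. For all sufficiently small $\veps$, an algorithm satisfying~\eqref{goal} for all $n\times n$ projections of rank between $(1-\gamma)r$ and $r$ needs more than $(1-\gamma)g(r)$ products in the worst case.
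\end{theorem}

\begin{proof}
Suppose that $N\le(1-\gamma)g(r)$ products suffice along some sequence. We may assume $N\ge1$, since with no products even three well separated ranks cannot be told apart. By concavity, $(1-\gamma)(1-e^{-y})\le1-e^{-(1-\gamma)y}$. Hence $I\le(1-\gamma)z^2/(\veps r)^2$, which means
\begin{equation}
x:=\Delta\sqrt I/2\le z\sqrt{1-\gamma}.
\label{xbd}
\end{equation}
Fix an integer $p\ge1$ and consider the ranks $r_i=\lceil r\rceil-1-i\Delta$ for $0\le i\le p$. They lie in the permitted range for small $\veps$. The intervals $[(1-\veps)r_i,(1+\veps)r_i]$ are disjoint, because $\veps(r_i+r_{i+1})<\Delta$. By Lemma~\ref{beta}, there is a rule that identifies $i$ from $(B_t)$ with error probability at most $\delta$ for each $i$.

Take $r_0-\Delta/2$ as the base value; this changes $I$ only by a factor $1+o(1)$. The likelihood ratios are
\[
\Lambda_i=\exp\{s_iS-\Psi(s_i)\},\qquad s_i=(1/2-i)\Delta .
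\]
Passing to a subsequence, we may assume that $\delta$ converges.

Suppose first that $\delta\to0$, and take $p=1$. The two error probabilities sum to at least $\E\min(\Lambda_0,\Lambda_1)$. By~\eqref{lan} and Chebyshev's inequality, $\Delta|S|/2\le2x$ with probability at least $1/2$. Thus
\[
2\delta\ge\tfrac12\exp\{-2x-(1+o(1))x^2/2\}.
\]
Since $\delta\le e^{-z^2/2}$ and $z\to\infty$, this contradicts~\eqref{xbd}.

Suppose next that $\delta\to\delta_0>0$. We may assume $x\to x_0$, and $x_0<z(\delta_0)$ by~\eqref{xbd}. By~\eqref{lan}, the cumulant generating function of $\Delta S$ converges to that of $2x_0Z$. So the $\Lambda_i$ converge jointly in law, with bounded second moments, to the likelihood ratios of $p+1$ normal distributions with unit variance and means $2x_0$ apart. The average success probability of any rule is at most
\[
\frac{\E\max_i\Lambda_i}{p+1}\ \longrightarrow\ 1-\frac p{p+1}\Pr(|Z|>x_0),
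\]
the limit being the success probability of choosing the nearest mean. Letting $p\to\infty$ gives $\delta_0\ge\Pr(|Z|>x_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $N_0\ge c\min\{z/\veps,\,z^2/(\veps^2\rho)\}$, so~\eqref{regime} implies $\ln(1/(\veps\delta))=o(N_0)$. Truncate the algorithm of Theorem~\ref{upper} at its stated number of products, with $\rho$ in place of $\rho(A)$. Since $\gamma$ is arbitrary, $N^*\le(1+o(1))N_0$.

For (a), let $\bar r=\max(\rho,r_*)$, so that $N_0=g(\bar r)$ and $\veps\bar r\to\infty$. Apply Theorem~\ref{lower} with the least multiple $r$ of $1/(2\veps)$ satisfying $(1-\gamma)r\ge\bar r$. The projections involved have effective rank at least $\rho$. By concavity, $g(\lambda\bar r)\ge g(\bar r)/\lambda$ for $\lambda\ge1$. Hence $N^*\ge((1-\gamma)^2-o(1))N_0$ for every $\gamma$.

For (b), let $\Delta$ be the integer nearest to $2\veps r_*=2\sqrt{2/y_*}\,z$. If this number is itself an integer, then $g(r)=N_0$. If $\delta\le0.05$, the number exceeds $4.94$, and so $10/11\le r/r_*\le12/11$. The ratio $g(r)/g(r_*)$ depends only on $r/r_*$, is unimodal, and exceeds $0.992$ at both endpoints.
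\end{proof}

\subsection{A necessary bound on the mean square error}

Let $\mathcal E(N)$ be the smallest worst-case relative root mean square error over SPSD matrices that can be achieved in every dimension with $N$ products. Biased algorithms are allowed.

\begin{theorem}
\label{mse}
As $N\to\infty$,
\[
(1-10^{-11})\kappa\le\liminf N\mathcal E(N)\le\limsup N\mathcal E(N)\le\kappa .
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{var}. For the lower bound take $r=\lceil N/(1-e^{-y_*})\rceil$ and $n=r^2$. Then $I\to1/\sigma^2$ with $\sigma^2=2/y_*$. Let the rank be $r+i$, with $i$ uniform on $\{1,\ldots,p\}$, and let $\Lambda_i$ be the corresponding likelihood ratios. The Bayes risk for squared error, given $(B_t)$, is
\[
p^{-1}\,\E\min_a\sum_{i=1}^p\Lambda_i(a-i)^2 .
\]
As in the preceding proof, \eqref{lan} shows that this converges to the Bayes risk of estimating $i$ from $Y=i+\sigma Z$. That risk is the expected posterior variance of $i$.

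Now let $p\to\infty$. With probability tending to one, $Y$ is far from both $1$ and $p$. The posterior variance then approaches that of the law on all integers proportional to $\exp\{-(Y-i)^2/(2\sigma^2)\}$. This variance equals $\sigma^2+\sigma^4(\ln f)''(Y)$, where, by Poisson summation,
\[
f(y)=1+2\sum_{j\ge1}e^{-2\pi^2\sigma^2j^2}\cos(2\pi jy).
\]
Since $e^{-2\pi^2\sigma^2}<2.3\cdot10^{-14}$, we have $\sigma^2|(\ln f)''|<10^{-11}$ everywhere. Therefore $\liminf r^2\mathcal E(N)^2\ge(1-10^{-11})\sigma^2$. Finally, $N^2\sigma^2/r^2\to\kappa^2$.
\end{proof}

The small gaps in Theorems~\ref{main}(b) and~\ref{mse} have a common cause. The rank of a projection is an integer, and an estimator can exploit this slightly; compare~\cite{ham}.

\section{Examples}
\label{exam}

The numbers below are evaluations of formulas, not simulations.

\begin{example}[Standard tolerances]
For $\delta=0.05$ and $\rho=1$ we have $\veps N_0=1.76889\ldots$. Theorem~\ref{lower} with $\Delta=5$ gives $\veps g(r)=1.76873\ldots$. These are the two values quoted in the abstract. At $\veps=0.01$ the leading term is about $177$ products, while the bound $6\veps^{-2}\ln(2/\delta)$ of~\cite{roas} exceeds $220{,}000$. With no asymptotics at all, Theorem~\ref{var} guarantees a relative standard deviation below $1\%$ from $92$ products, for every SPSD matrix.
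\end{example}

\begin{example}[When plain averaging is enough]
If $\rho\gg z/\veps$, then $N_0\sim2z^2/(\veps^2\rho)$. This is the sample size that the normal approximation assigns to the plain Gaussian estimator, whose relative variance is $2/(N\rho)$. Within the range~\eqref{regime}, deflation or adaptivity can thus improve on that value by a fixed factor only when $\rho=O(z/\veps)$. Formula~\eqref{N0} describes the whole transition.
\end{example}

\begin{example}[XNysTrace is not minimax]
Apply XNysTrace~\cite{etw}, with $N$ Gaussian vectors forming the columns of $\Omega$, to a projection $P$ of rank $r\ge N$. It averages the values $N-1+1/(W^{-1})_{ii}$, where $W=\Omega^\top P\Omega$.

For $i\ne j$, the inverse of the corresponding $2\times2$ block of $W^{-1}$ is Wishart with $\nu=r-N+2$ degrees of freedom. Hence $1/(W^{-1})_{ii}$ and $1/(W^{-1})_{jj}$ have the form $\chi_1(1-q)$ and $\chi_2(1-q)$. Here $\chi_1,\chi_2$ are chi-squared with $\nu$ degrees of freedom, $q\sim{\rm Beta}(1/2,(\nu-1)/2)$, and all three are independent. The variance of XNysTrace is therefore
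\[
\frac{2(\nu-1)}N+\Big(1-\frac1N\Big)\frac{2(\nu-1)}{\nu+2}.
\]
For $r=N+\lceil\sqrt N\rceil$ this tends to $2$. The relative error is then asymptotic to $\sqrt2/N$, more than $1.56$ times the worst case of~\eqref{estimator}. XNysTrace may of course be more accurate on other matrices.
\end{example}

\section{Conclusions and further thoughts}
\label{concl}

We have identified the optimal sample size for SPSD trace estimation as the function $N_0$ of~\eqref{N0}, together with an estimator that attains it and the matrices that force it. Independent Gaussian probes suffice. What matters is to deflate after every probe and to weight each measurement by its precision.

Several questions remain. For a general fixed $\delta\le0.05$ our bounds differ by up to $0.8\%$, and we do not know the exact limit. The constant $C_\gamma$ in Theorem~\ref{upper} is very large, so the estimator we suggest for practical use is~\eqref{estimator}. The necessary bounds require $n$ much larger than $N$, and the sufficient bound is not sharp once $\ln(1/\delta)$ is comparable to $\veps^{-2}$. Finally, our optimality statements concern the worst matrix of each effective rank. It would be valuable to have a necessary bound of the same precision for each individual spectrum.

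\end{document}
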